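\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Not}[Thm]{Notation}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}
\title{On the parity of curves on certain Kummer threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We give an elementary proof of Diaz's theorem that the integral Hodge conjecture fails for a simply-connected threefold of Kodaira dimension zero defined over $\QQ$. On an explicit Kummer threefold, a sum of eight planes has even degree on every curve, but degree $-1$ on an integral class that is half the sum of eight lines. The method also recovers Diaz's original examples and gives counterexamples on Kummer varieties of every higher dimension.
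\end{abstract}

\noindent Let $X$ be a smooth projective complex threefold. The integral Hodge conjecture for $X$ amounts to the statement that every class of type $(2,2)$ in $H^4(X,\ZZ)$ is an integral combination of classes of curves. Koll\'ar \cite{Ko} disproved it by degenerating hypersurfaces. Hassett and Tschinkel, and then Totaro (see \cite{T1}), obtained examples over number fields by reducing modulo a prime instead. In Kodaira dimension zero, the conjecture holds when $h^0(K_X)>0$ (Totaro \cite{T2}, extending work of Voisin \cite{V} and of Grabowski), while Benoist and Ottem \cite{BO} showed that it can fail for the product of an Enriques surface and an elliptic curve. The purpose of this note is to give a short proof of the following result.

\begin{Thm}[Diaz, \cite{D} Theorem 0.1]\label{main}
The integral Hodge conjecture fails for some smooth projective threefold $X$ that is simply connected, has Kodaira dimension zero and is defined over $\QQ$.
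\end{Thm}

\noindent The idea of taking $X$ to be the Kummer variety of an Abelian threefold $A$ is due to Diaz. His proof, the only one we know of, passes through unramified cohomology and has three substantial inputs. A theorem of Bloch and Esnault \cite{BE}, which uses $p$-adic Hodge theory, supplies a non-zero unramified class on $A$. A decomposition of the diagonal \cite{BS} shows that $H^3_{nr}(X,\ZZ)=0$. Finally, an exact sequence of Colliot-Th\'el\`ene and Voisin \cite{CTV}, which rests on the norm residue isomorphism, yields a non-algebraic class. (For products of elliptic curves, Gabber's degeneration method \cite{CTG}, \cite{CT} is an alternative to the first input, but it leaves the other two in place.) The class is not identified. Diaz suggests in \cite[\S 3]{D} that it should be half of a cycle supported on the exceptional planes of $X$, and leaves a direct proof open.

We use none of these inputs. We take $A=E^3$, where $E$ is the elliptic curve
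\[ y^2=x(x-1)(x-\lambda) \]
and $\lambda\geq 2$ is any integer. We then write down a sum $D$ of eight exceptional planes and a half-sum $\alpha$ of eight lines, with $D\cdot\alpha=-1$. The class $\alpha$ is integral because a real $3$-torus in $A$ makes the eight lines homologous to zero modulo $2$. The divisor $D$ has even degree on every curve because its local equation $x(x-\lambda)$ becomes a square modulo a prime dividing $\lambda$. So $\alpha$ is not algebraic, in accordance with Diaz's suggestion.

Proving divisibility of degrees by specialization is the method of Koll\'ar, Hassett--Tschinkel and Totaro mentioned above. The argument closest to ours is that of Ottem and Suzuki \cite{OS}. On a pencil of Enriques surfaces (of Kodaira dimension one), they use reduction modulo $p$ to prove a congruence modulo $2$ for the intersection of curves with twelve planes of normal bundle $\cO(-2)$. The curves $y^2=x(x-1)(x-p)$ are also the ones used in \cite[Rem.~2.2]{BO} to obtain examples over $\QQ$. The class $\alpha$ is an analogue of the classical half-sums of eight nodal curves on a Kummer surface \cite{N}.

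Section 1 recalls standard facts. Section 2 constructs $\alpha$ and $D$, and Theorem \ref{main} follows at once in Corollary \ref{main-cor}. What comes after that is not needed for the theorem: the rest of Section 3 treats the threefolds considered by Diaz, and Section 4 treats higher dimensions.

\subsection*{Notation}
Homology and cohomology are singular. For a smooth projective threefold $X$, we identify $H^4(X,\ZZ)$ with $H_2(X,\ZZ)$ by Poincar\'e duality. A curve is an integral closed subscheme of dimension one. The letter $R$ denotes a discrete valuation ring, with fraction field $K$ and residue field $k$.

\section{Preliminaries}

\begin{Def}
Let $A=\CC^g/\Lambda$ be an Abelian variety, $\iota$ its inversion and $\tilde A$ its blow-up along the set $A[2]$ of $2$-torsion points. The {\em Kummer variety} of $A$ is $X=\tilde A/\iota$. For $a\in A[2]$, we denote by $P_a\cong\PP^{g-1}$ the image in $X$ of the exceptional divisor over $a$, and by $\ell_a$ the class of a line in $P_a$.
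\end{Def}

\noindent The variety $X$ is projective and is defined over any field of definition of $A$. If $z_1,\dots,z_g$ are linear coordinates centered at $a$, then a neighborhood of $P_a$ is covered by the chart with coordinates
\begin{equation}\label{chart}
t=z_1^2,\quad v_2=z_2/z_1,\quad\dots,\quad v_g=z_g/z_1
\end{equation}
and by the charts obtained from it by permuting the indices. In this chart, $P_a$ is given by $t=0$. Thus $X$ is smooth, and the $P_a$ are disjoint divisors with normal bundle $\cO(-2)$. In particular,
\begin{equation}\label{numbers}
P_a\cdot\ell_a=-2,\qquad P_a\cdot\ell_b=0\quad\text{for } a\neq b.
\end{equation}
Until Section 4, we take $g=3$. The next lemma is well known (see \cite{Sp} for the first assertion).

\begin{Lem}\label{basic}
The threefold $X$ is simply connected and has Kodaira dimension zero.
\end{Lem}
\begin{proof}
The open set $U=X\setminus\bigcup P_a$ is the quotient of the simply-connected space $\CC^3\setminus\frac12\Lambda$ by the free action of the group $\{z\mapsto\mu\pm z:\mu\in\Lambda\}$. So this group is $\pi_1(U)$. It is generated by the reflections $z\mapsto\mu-z$. Each of these is conjugate to a small loop around $P_{\mu/2}$, and hence is killed by the surjection $\pi_1(U)\to\pi_1(X)$. Thus $\pi_1(X)=1$.

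As $\tilde A\to X$ is finite and surjective, $\kappa(X)\leq\kappa(\tilde A)=0$. The invariant form $(dz_1\wedge dz_2\wedge dz_3)^{\otimes2}$ descends to $U$ and equals $\frac t4(dt\wedge dv_2\wedge dv_3)^{\otimes 2}$ in the chart (\ref{chart}). It is therefore regular on $X$, and $\kappa(X)\geq0$.
\end{proof}

\noindent We will use two standard facts about specialization. First, a discrete valuation of a field extends to a discrete valuation of any finitely generated extension: take the Gauss valuation on a maximal purely transcendental subextension, and extend it across the remaining finite extension.

Second, degrees are constant in flat families (\cite[\S 9.1]{BLR}, \cite[\S 20.3]{F}). Precisely, if $\cC$ is flat and projective over $R$ with one-dimensional fibers and $L$ is a line bundle on $\cC$, then
\begin{equation}\label{degree}
\deg_K (L|_{\cC_K})=\sum_\Gamma m_\Gamma\deg_k (L|_{\tilde\Gamma}).
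\end{equation}
Here $\Gamma$ runs over the reduced irreducible components of $\cC_k$, the integer $m_\Gamma$ is the multiplicity of $\Gamma$ in $\cC_k$, and $\tilde\Gamma$ is the normalization of $\Gamma$.

\section{Main strategy}

\subsection{Two parity lemmas}

\noindent The first lemma is topological and holds for every Kummer threefold.

\begin{Lem}\label{half}
For every subgroup $W\subset A[2]$ of order $8$, there is a class $\alpha\in H_2(X,\ZZ)$ such that $2\alpha=\sum_{a\in W}\ell_a$.
\end{Lem}
\begin{proof}
Lift a basis of $W$ to vectors $e_1,e_2,e_3\in\frac12\Lambda$. No coset of $\Lambda$ lies in a proper subspace of $\CC^3$, so we may choose the lifts to be a basis of $\CC^3$. We use this basis to define the coordinates $z_i$. The image $T\subset A$ of $\RR e_1+\RR e_2+\RR e_3$ is a compact real $3$-torus. It has exactly eight $2$-torsion points, so $T\cap A[2]=W$.

Let $M$ be the closure of $(T\setminus W)/\iota$ in $X$, for the Euclidean topology. Near $a\in W$, the torus $T$ is the locus where all the $z_i$ are real. In the chart (\ref{chart}), therefore,
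\[ M=\{t\in\RR_{\geq0},\ v_2\in\RR,\ v_3\in\RR\}. \]
So $M$ is a compact $3$-manifold whose boundary is the union of the real planes $P_a(\RR)\subset P_a$ for $a\in W$. Consequently, $\sum_{a\in W}[P_a(\RR)]=0$ in $H_2(X,\ZZ/2)$.

Now $P_a(\RR)$ meets the complex line $z_2=\sqrt{-1}\,z_3$ of $P_a$ only at $[1:0:0]$, and does so transversally. Its class is thus the non-zero element of $H_2(P_a,\ZZ/2)=\ZZ/2$, which is the class of a line. Hence $\sum_{a\in W}\ell_a$ vanishes in $H_2(X,\ZZ/2)$, and we conclude by the exact sequence
\[ H_2(X,\ZZ)\xrightarrow{\ 2\ }H_2(X,\ZZ)\longrightarrow H_2(X,\ZZ/2). \qedhere \]
\end{proof}

\noindent The second lemma is algebraic. It will be applied to a model of a Zariski neighborhood of $D$.

\begin{Lem}\label{even}
Let $\cY$ be a quasi-projective $R$-scheme, and let $\cD\subset\cY$ be an effective Cartier divisor that is proper over $R$. Suppose that
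\begin{enumerate}[label=(\alph*)]
\item\label{bundle} $\cO_\cY(\cD)$ is the square of a line bundle on $\cY$;
\item\label{square} $\cD$ has local equations whose restrictions to $\cY_k$ are squares.
\end{enumerate}
Then, for every curve $C\subset\cY_K$ not contained in $\cD$, the finite scheme $C\cap\cD$ has even degree over $K$.
\end{Lem}
\begin{proof}
Embed $\cY$ in some $\PP^N_R$, and let $\cC$ be the closure of $C$ there. It is integral, hence flat over $R$. The subscheme $\Delta=\cC\cap\cD$ is a Cartier divisor on the open subset $\cC\cap\cY$ of $\cC$. It is closed in $\cC$ because $\cD$ is proper, so it is a Cartier divisor on all of $\cC$. By (\ref{degree}), it suffices to show that $\cO_\cC(\Delta)$ has even degree on $\tilde\Gamma$ for each component $\Gamma$ of $\cC_k$. If $\Gamma\subset\Delta$, then $\Gamma\subset\cY$, and this follows from \ref{bundle}. Otherwise, $\Delta$ pulls back to a divisor on $\tilde\Gamma$, and all its multiplicities are even by \ref{square}.
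\end{proof}

\subsection{The Kummer threefold of a Legendre curve}

\begin{Not}\label{setup}
Fix an integer $\lambda\geq2$ and a prime $p$ dividing $\lambda$ (for instance, $\lambda=p=2$). Let $f(x)=x(x-1)(x-\lambda)$, let $E$ be the elliptic curve $y^2=f(x)$ with origin $O$ at infinity, and let $X$ be the Kummer variety of $A=E^3$. Set
\[ S=\{(0,0),(\lambda,0)\}^3\subset A[2],\qquad D=\sum_{a\in S}P_a. \]
\end{Not}

\noindent We first find equations for $X$ near $D$. Let $(x_i,y_i)$ be the coordinates on the $i$-th factor of $A$, and let $A^\circ\subset A$ be the open set where $x_i\neq1,\infty$ for all $i$. Then $A^\circ\cap A[2]=S$ is cut out transversally by $y_1=y_2=y_3=0$, so the blow-up of $A^\circ$ along $S$ is
\[ \{y_iw_j=y_jw_i \text{ for all } i,j\}\subset A^\circ\times\PP^2. \]
On the chart $w_1=1$, substituting $y_j=w_jy_1$ leaves the equations
\[ y_1^2=f(x_1),\qquad f(x_2)=w_2^2f(x_1),\qquad f(x_3)=w_3^2f(x_1). \]
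The involution changes the sign of $y_1$ and fixes the $x_i$ and the $w_j$, so taking the quotient amounts to forgetting $y_1$. The other two charts are similar. The open subset of $X$ lying over $A^\circ/\iota$ is therefore
\begin{equation}\label{model}
Y=\{f(x_i)w_j^2=f(x_j)w_i^2\text{ for all } i,j\}\subset(\mathbb A^1\setminus\{1\})^3\times\PP^2,
\end{equation}
and $D\subset Y$ is the subscheme $f(x_1)=f(x_2)=f(x_3)=0$.

\begin{Cor}\label{legendre}
The number $D\cdot C$ is even for every complex curve $C\subset X$.
\end{Cor}
\begin{proof}
This is clear if $C$ is disjoint from $D$. It also holds if $C\subset D$, since each $P_a$ has normal bundle $\cO(-2)$. In the remaining case, $C\cap Y$ is a curve in $Y$, and $D\cdot C$ is the degree of its intersection with $D$. This curve is defined over a finitely generated field $K\subset\CC$. Extend the $p$-adic valuation of $\QQ$ to a discrete valuation of $K$, with ring $R$. Define $\cD\subset\cY$ over $R$ by the same equations as $D\subset Y$, with the $x_i-1$ inverted. It suffices to check the hypotheses of Lemma \ref{even}.

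Since $\lambda-1$ is a unit of $R$, the function $x-1$ is already invertible on the finite $R$-scheme $Q=\Spec R[x]/(x(x-\lambda))$. Hence $\cD=Q^3\times\PP^2$, which is proper over $R$.

On the chart $w_i=1$, the subscheme $\cD$ is defined by the single function $f(x_i)$. This is not a zero divisor: the two equations $f(x_j)=w_j^2f(x_i)$ of the chart are monic in the respective $x_j$, so the chart is flat over $R[x_i]$. Thus $\cD$ is a Cartier divisor. By (\ref{model}), its transition functions are the $(w_i/w_j)^2$, which gives \ref{bundle}. Finally,
\[ f(x_i)/(x_i-1)=x_i(x_i-\lambda) \]
is also an equation of $\cD$ on this chart, and it restricts to $x_i^2$ on $\cY_k$. This gives \ref{square}.
\end{proof}

\section{Application to the integral Hodge conjecture}

\noindent The threefold $X$ of Notation \ref{setup} is defined over $\QQ$. In view of Lemma \ref{basic}, the following statement completes the proof of Theorem \ref{main}.

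\begin{Cor}\label{main-cor}
Let $X$ be as in Notation \ref{setup}, let $W=\{O,(0,0)\}^3$, and let $\alpha\in H^4(X,\ZZ)$ satisfy $2\alpha=\sum_{a\in W}\ell_a$, as in Lemma \ref{half}. Then $\alpha$ is a non-torsion Hodge class that is not algebraic.
\end{Cor}
\begin{proof}
The class $\alpha$ is of type $(2,2)$ because $2\alpha$ is algebraic. The sets $S$ and $W$ have exactly one point in common, so (\ref{numbers}) gives $D\cdot\alpha=-1$. Hence $\alpha$ is not torsion, and by Corollary \ref{legendre} it is not an integral combination of classes of curves.
\end{proof}

\noindent The same two lemmas apply to all the threefolds used in \cite{D}. The explicit equations are then replaced by the identity behind Stickelberger's congruence for discriminants.

\begin{Cor}\label{ordinary}
Let $A$ be an Abelian threefold over a number field $F\subset\CC$, with good ordinary reduction at a prime $\mathfrak p$ dividing $2$. Then, on its Kummer variety $X$, some half-sum of eight classes $\ell_a$ is a non-torsion integral Hodge class that is not algebraic.
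\end{Cor}
\begin{proof}
Enlarge $F$ so that the points of $A[2]$ are rational. As the reduction is ordinary, the kernel $S\subset A[2]$ of reduction modulo $\mathfrak p$ has order $8$. Put $D=\sum_{a\in S}P_a$, and apply Lemma \ref{half} to a subgroup $W$ complementary to $S$. Again $D\cdot\alpha=-1$, and it is enough to show that $D\cdot C$ is even for every curve $C$ that meets $D$ and is not contained in it.

Let $K\supset F$ be a finitely generated field of definition of $C$, and let $R$ be the ring of a discrete valuation of $K$ extending the $\mathfrak p$-adic one. Let $\cA$ be the Abelian scheme over $R$ extending $A_K$, and let $\cB$ be its blow-up along the fixed scheme $\cA[2]$ of $\iota$. Then $\cX=\cB/\iota$ is an integral projective model of $X_K$.

On an $\iota$-stable affine open subset of $\cA$, the ideal of $\cA[2]$ is generated by the anti-invariant functions $u=s-\iota^*s$, with $s$ regular. So $\cB$ is covered by $\iota$-stable affine charts, on each of which one such $u$ defines the exceptional divisor. The functions $u^2$ and the transition units $u/u'$ are invariant. Hence the $u^2$ define an effective Cartier divisor on $\cX$, with generic fiber $\sum_{a\in A[2]}P_a$, that satisfies \ref{bundle}. It also satisfies \ref{square}, because $k$ has characteristic $2$ and
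\[ u^2=(s+\iota^*s)^2-4\,s\,\iota^*s. \]
The finite flat scheme $\cA[2]$ is supported on the $64$ sections extending the points of $A[2]$, and the sections coming from $S$ are disjoint from the others. Our divisor accordingly splits into two disjoint closed parts $\cD$ and $\cD'$, with $\cD_K=D$. Now apply Lemma \ref{even} to $\cD\subset\cY=\cX\setminus\cD'$.
\end{proof}

\section{Higher-dimensional Kummer varieties}

\noindent In \cite[Cor.~4.4]{D}, non-algebraic $(2,2)$ classes on Kummer varieties of dimension $g>3$ are obtained under the assumption of a conjecture of Beauville on Chow groups. With an explicit class in hand, no such assumption is needed.

\begin{Cor}
Let $g>3$, and let $X'$ be the Kummer variety either of $E^g$, with $E/\QQ$ as in Notation \ref{setup}, or of a very general principally polarized Abelian variety of dimension $g$. Then $H^4(X',\ZZ)$ contains a non-torsion Hodge class that is not algebraic.
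\end{Cor}
\begin{proof}
First write $E^g=A\times B$ with $A=E^3$, and let $X$, $W$ and $\alpha$ be as in Corollary \ref{main-cor}. Let $Z\subset X'$ be the image of the strict transform of $A[2]\times B$. It has codimension $3$, so restriction is an isomorphism $H^4(X',\ZZ)\cong H^4(X'\setminus Z,\ZZ)$. The projection to $A$ induces a submersion $\rho:X'\setminus Z\to X$, which in the chart (\ref{chart}) forgets $v_4,\dots,v_g$. The inclusion of $A\times\{0\}$ induces a section $\sigma$ of $\rho$.

Let $\beta\in H^4(X',\ZZ)$ be the class extending $\rho^*\alpha$. Then
\begin{equation}\label{beta}
2\beta=\sum_{c\in W\times B[2]}h_c,
\end{equation}
where $h_c$ is the class in $X'$ of a hyperplane of $P_c$. So $\beta$ is a Hodge class. Since $\sigma^*\beta=\alpha$, it is neither torsion nor algebraic.

Now consider the smooth projective family of Kummer varieties over the connected moduli space of principally polarized Abelian varieties with symplectic level $4$ structure. The right side of (\ref{beta}) is defined and algebraic on every fiber, and it is invariant under monodromy. The integral cohomology of a Kummer variety is torsion-free \cite{Sp}, so $\beta$ is invariant as well, and it defines a non-torsion Hodge class on every fiber. The relative Hilbert scheme has countably many components, each proper over the base. Hence the locus where $\beta$ is algebraic is a countable union of Zariski closed subsets. None of them contains $E^g$, so a very general point lies in none of them.
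\end{proof}

\end{document}
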